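# MDL predicts in total variation without countability or the Kraft inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter (2009) proved that two-part MDL merges with the true distribution in total variation if the model class is countable, the penalties satisfy Kraft's inequality, and the class contains the truth. We replace all three hypotheses by a condition on the MDL code lengths along the observed sequence. On countable alphabets, we show that no weaker condition on code lengths suffices. It follows that MDL merges over every class, countable or not, whose penalized Shtarkov sums are bounded. We also determine the exact worst-case cumulative Hellinger loss of MDL for every summable sequence of weights and every optimization slack. The bound holds for adaptive and infinite prediction horizons, and gives a quantitative form of Hutter's theorem.

## 1. Previous results

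Two-part MDL selects the model $Q\in\mathcal M$ minimizing $K(Q)-\log_2 Q(x)$ and predicts with $Q(\cdot\mid x)$. Write $w_Q=2^{-K(Q)}$, and let $P$ be the true distribution. A predictor *merges* with $P$ if, almost surely, its forecast of the entire future approaches that of $P$ in total variation.

**Merging.** Blackwell and Dubins [1] proved that a fixed measure $Q$ merges with every $P\ll Q$. Hutter [4, Theorem 1] proved that MDL merges with $P$ if $\mathcal M$ is countable, $\sum_Q w_Q<\infty$ and $P\in\mathcal M$. He called countability the severest restriction of his result. Cohen and Hutter [2, Lemma 3] extended merging to sets of models of highest posterior weight, again in a countable class. On finite alphabets, Ryabko [10] showed that a class admits a merging predictor exactly when it is dominated, and that a countable Bayes mixture then works.

**Cumulative loss.** These results assume a countable class containing $P$ and concern one-step prediction. For $\sum w_Q\le1$, Poland and Hutter [7, 8] bounded the total expected quadratic loss of MDL by $21/w_P$. They gave the same bound for the loss $\int(\sqrt p-\sqrt q)^2$. Li, Mao, Teng and Yang [6] treated weights $w_Q=\pi_Q^\lambda$, with $\sum\pi_Q\le1$ and $\lambda\ge1$, and allowed an optimization error of $s$ bits. They bounded the quadratic loss by $336\,\lambda\,2^{s/\lambda}/\pi_P$, gave nearly matching examples, and showed failure for $\lambda<1$.

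## 2. Setting and new results

### 2.1 Setting

Let $\mathcal X$ be a measurable space. On $\mathcal X^\infty$, let $X^n=(X_1,\dots,X_n)$ generate the σ-field $\mathcal F_n$. Fix a reference kernel $\mu(da\mid x)$, indexed by finite histories $x$, which is either a probability kernel or a fixed σ-finite measure. Its $n$-fold iterate is $\mu^n$. For countable $\mathcal X$ we use counting measure.

A *model* $Q$ is given by jointly measurable, finite densities $q(a\mid x)$ with $\int q(a\mid x)\,\mu(da\mid x)=1$. Put $q(x)=\prod_t q(x_t\mid x_{<t})$, and let $Q(\cdot\mid x)$ be the law of the infinite sequence continued from $x$. Define
$$d(P,Q\mid x)=\sup_A|P(A\mid x)-Q(A\mid x)|$$
if $p(x)q(x)>0$, and $d(P,Q\mid x)=1$ otherwise.

Let $\mathcal M$ be any nonempty indexed family of models with weights $w_Q>0$. The truth $P$ is any model, not necessarily in $\mathcal M$. Unmarked expectations and "a.s." refer to $P$. Put
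$$\rho(x)=\sup_{Q\in\mathcal M}w_Qq(x),\qquad \bar\rho(x)=\int\rho(xa)\,\mu(da\mid x)\ \ge\ \rho(x).$$
Thus $-\log_2\rho(x)$ is the two-part code length of $x$.

Our only standing assumption is that $\rho$ is measurable and $\bar\rho$ is finite. On a finite alphabet this just says that $K$ is bounded below. The assumption also holds in Hutter's setting on any alphabet (see the Appendix).

A selection rule $x\mapsto\hat Q^x\in\mathcal M$ has *slack* $s$ at $x$ if
$$w_{\hat Q^x}\,\hat q^x(x)\ge2^{-s}\rho(x).$$
An *MDL rule* has slack $s_n\to0$ on histories of length $n$. It is *exact* if $s_n=0$. MDL rules exist even when the supremum is not attained.

### 2.2 The merging criterion

Let $\gamma(x)=\bar\rho(x)/\rho(x)\ge1$, with $\gamma(x)=1$ if $\rho(x)=0$. Define
$$\Gamma(x)=\prod_{t=0}^{|x|-1}\gamma(x_{1:t}),\qquad \Gamma_n=\Gamma(X^n)\uparrow\Gamma_\infty,\qquad Z_n=\frac{\rho(X^n)}{p(X^n)},$$
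and the event
$$G=\{\Gamma_\infty<\infty\}\cap\{\limsup_n Z_n>0\}.$$
The first condition says that $\sum_n(\gamma(X^n)-1)<\infty$, and does not involve $P$. The second says that the excess of the MDL code length over the true code length does not tend to infinity.

**Theorem 1 (sufficiency).** For any $\mathcal M$, any weights and any $P$:

(a) Almost surely on $G$, there are numbers $\varepsilon_n\to0$ such that, simultaneously for all $Q\in\mathcal M$,
$$d(P,Q\mid X^n)\le1-\frac{w_Qq(X^n)}{\rho(X^n)}+\varepsilon_n .$$
In particular, every MDL rule satisfies $d(P,\hat Q^{X^n}\mid X^n)\to0$ a.s. on $G$.

(b) Almost surely on $\{Z_n\to0\}$, we have $\inf_{Q\in\mathcal M}d(P,Q\mid X^n)\to1$.

**Theorem 2 (necessity).** Let $\mathcal X$ be countable, and fix $P$ and an MDL rule $\hat Q^x$. One can add countably many weighted models $\tilde Q^x$ to $\mathcal M$ so that:

- the function $\rho$ is unchanged;
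- $\tilde Q^x$ has the same two-part code length on $x$ as $\hat Q^x$;
- $d(P,\tilde Q^{X^n}\mid X^n)\to1$ a.s. outside $G$.

Hence **$P(G)=1$ if and only if every MDL rule, over every class with the code lengths $-\log_2\rho$, merges with $P$.**

This characterizes what the code lengths guarantee. A particular class with a particular rule may still merge outside $G$.

### 2.3 Consequences

The penalized Shtarkov sums [11] are $S_n=\int\rho\,d\mu^n$. They increase to a limit $S$. For a countable class, $S\le\sum_Qw_Q$, so the next theorem contains Hutter's.

**Theorem 3.** Suppose $S<\infty$. There is a measure $\nu$ of mass $S$, with $\nu\ge w_QQ$ for all $Q\in\mathcal M$, that has the following property. For every $P$ and every MDL rule, $d(P,\hat Q^{X^n}\mid X^n)$ converges a.s. to $0$ or $1$. The probability of the limit $0$ is the mass of the part of $P$ that is absolutely continuous with respect to $\nu$.

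Thus MDL merges with $P$ if and only if $P\ll\nu$. In particular, it merges with every $P\in\mathcal M$.

**Corollary 4.** Suppose $q(a\mid x)\le C\,p(a\mid x)$ for some constant $C$ and all $Q\in\mathcal M$, $x$ and $a$. Then every MDL rule merges with $P$ a.s. on the event that the MDL code length stays within a bounded distance of $-\log_2p(X^n)$.

On a finite alphabet, the hypothesis holds for every class as soon as the one-step probabilities of $P$ are bounded away from zero.

**Corollary 5.** Let $\mathcal X$ be countable, and let $\mathcal C$ be any nonempty set of probability measures. Suppose some forecasting method merges with every $P\in\mathcal C$. Then there is a countable $\mathcal M\subseteq\mathcal C$ such that MDL over $\mathcal M$, with any positive summable weights, merges with every $P\in\mathcal C$.

This is the counterpart, for selection of a single model, of Ryabko's theorem on mixtures.

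### 2.4 Exact loss bounds

Here rules are assumed measurable, meaning that $(x,y)\mapsto\hat q^x(y)$ is measurable.

Let $0=\tau_0\le\tau_1\le\cdots$ be stopping times, possibly infinite. At a finite time $\tau_k$, with $x=X^{\tau_k}$, the model $\hat Q^x$ forecasts everything up to time $\tau_{k+1}$. Its loss $H_k$ is the squared Hellinger distance $1-\int\sqrt{dP'\,dQ'}$, where $P'$ and $Q'$ are the restrictions of $P(\cdot\mid x)$ and $\hat Q^x(\cdot\mid x)$ to $\mathcal F_{\tau_{k+1}}$. Put $H_k=0$ if $\tau_k=\infty$. Define
$$\psi(z)=\begin{cases}z,&0\le z\le1,\\ 1+\tfrac12\ln z,&z\ge1.\end{cases}$$

**Theorem 6.** Let $P\in\mathcal M$.

(a) If $\mathcal M$ is countable, every rule with constant slack $s\ge0$ satisfies
$$E\sum_kH_k\le B:=\sum_{Q\in\mathcal M\setminus\{P\}}\psi\!\left(2^s\,\frac{w_Q}{w_P}\right).$$

(b) Fix any $s\ge0$ and any sequence of weights that is finite or tends to zero, one of them being $w_P$. The supremum of $E\sum_kH_k$, over binary classes with these weights and rules with slack $s$, **equals** $B$. This holds already for $\tau_k=k$.

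(c) For arbitrary $\mathcal M$, every exact rule satisfies
$$E\sum_kH_k\le S/w_P-1.$$
Equality is attained for every integer value of $S/w_P$.

**Comparison with earlier bounds.** Since $\psi(z)\le z$, part (a) replaces the Hellinger bound $21/w_P$ of [8] by the optimal $2(1/w_P-1)$, in their normalization, and extends it to all horizons. The exact value can be far smaller. For $w_i=2^{-i}$, $P=Q_m$ and $s=0$, it is $B=m+\frac{\ln2}4m(m-1)$, whereas $1/w_P=2^m$.

For $\lambda\ge1$ we have $\psi(u^\lambda)\le\max(1,\lambda/2)\,u$, and one-step quadratic loss is at most $4H_k$. So (a) also replaces the factor $336\lambda$ of [6] by $\max(4,2\lambda)$.

**Counting infinite-horizon errors.** Hutter observed that the number of times at which the infinite-horizon forecast is wrong has no bound in terms of the weights, because one wrong forecast can remain untested arbitrarily long. A bound does exist if each wrong forecast is counted once.

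Wait for the first $n$ with $d(P,\hat Q^{X^n}\mid X^n)>\varepsilon$. Let $h$ be the least horizon for which the two forecasts of the next $h$ symbols differ by more than $\varepsilon$ in total variation. This $h$ is finite, because $\bigcup_m\mathcal F_m$ is an algebra generating the product σ-field. Count one error, and resume waiting at time $n+h$. Let $N_\varepsilon$ be the total count. Merging holds exactly when $N_\varepsilon<\infty$ for all $\varepsilon>0$.

**Corollary 7.** Under Theorem 6(a), $E N_\varepsilon\le2B/\varepsilon^2$. Under Theorem 6(c), $EN_\varepsilon\le2(S/w_P-1)/\varepsilon^2$.

## 3. Proof of Theorem 1

For models $P$ and $Q$, the ratio $L_n=q(X^n)/p(X^n)$ is a nonnegative $P$-supermartingale. Its limit $L_\infty$ is the density of the $P$-absolutely continuous part of $Q$. This standard fact gives
$$P|_{\{L_\infty>0\}}\ll Q,\qquad P|_{\{L_\infty=0\}}\perp Q. \tag{1}$$
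We also use Hutter's local form of the Blackwell–Dubins theorem [4, Lemma 3(iii)]:
$$d(P,Q\mid X^n)\to0\quad\text{a.s. on }\{L_\infty>0\}. \tag{2}$$

For completeness, here is a proof of (2). The total variation distance between $P$ and $Q$ is $E(1-L_\infty)_+$. Applied to the conditional laws, this gives
$$L_n\,d(P,Q\mid X^n)=E[L_n-L_\infty\mid\mathcal F_n]+E[(L_\infty-L_n)_+\mid\mathcal F_n].$$
The first term tends to zero by Lévy's upward theorem. For each $k$, the variable $Y_k=\sup_{m\ge k}(L_\infty-L_m)_+\le L_\infty$ is integrable, so the second term has limit superior at most $Y_k$. Since $Y_k\downarrow0$, (2) follows.

### Step 1: factorize the code

Define a model $R$ by
$$r(a\mid x)=\rho(xa)/\bar\rho(x)$$
when $\rho(x)>0$. Elsewhere use the densities of any fixed model. This is normalized dynamic MDL [7, 8], also known as sequentially normalized maximum likelihood [9].

Since $\rho(x)=0$ implies $\rho(xa)=0$, induction on the length of $x$ gives
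$$\rho(x)=\rho(\emptyset)\,\Gamma(x)\,r(x)\qquad\text{for all }x. \tag{3}$$
Note that $\Gamma_{m+1}$ is $\mathcal F_m$-measurable. We can therefore stop just before $\Gamma$ becomes large, in the spirit of the predictable criteria for absolute continuity in [5].

### Step 2: every good model is close to $R$

**Lemma 8.** Let $x\in\mathcal X^n$ and $Q\in\mathcal M$ with $q(x)>0$, and put $\beta=w_Qq(x)/\rho(x)$. For every $c>1$,
$$d(R,Q\mid x)\le1-\beta/c+R(\Gamma_\infty>c\,\Gamma_n\mid x).$$

*Proof.* For every extension $y$ of $x$, (3) gives
$$\frac{q(y)}{q(x)}\le\frac{\rho(y)}{\beta\rho(x)}=\frac1\beta\,\frac{\Gamma(y)}{\Gamma(x)}\,\frac{r(y)}{r(x)}.$$
Let $\tau=\inf\{m\ge n:\Gamma_{m+1}>c\,\Gamma_n\}$. This is a stopping time, and $\Gamma_m\le c\,\Gamma_n$ on $\{\tau\ge m\}$. Hence
$$R(A\mid x)\ge(\beta/c)\,Q(A\mid x) \tag{4}$$
whenever $m\ge n$, $A\in\mathcal F_m$ and $A\subseteq\{\tau\ge m\}$.

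Now let $A\in\mathcal F_m$ be arbitrary. The set $A'=A\cup\{\tau<m\}$ is the disjoint union of $A\cap\{\tau\ge m\}$ and the sets $\{\tau=j\}$ for $n\le j<m$. Inequality (4) applies to each piece. Therefore
$$R(A\mid x)+R(\tau<\infty\mid x)\ge R(A'\mid x)\ge\frac\beta c\,Q(A\mid x)\ge Q(A\mid x)-\Big(1-\frac\beta c\Big).$$
The supremum of $Q(A\mid x)-R(A\mid x)$ over the generating algebra $\bigcup_m\mathcal F_m$ is $d(R,Q\mid x)$. Finally, $\{\tau<\infty\}=\{\Gamma_\infty>c\,\Gamma_n\}$. ∎

### Step 3: proof of (a)

Put $u_n^c=R(\Gamma_\infty>c\,\Gamma_n\mid X^n)$. For fixed $k$ and $n\ge k$,
$$u_n^c\le R(\Gamma_\infty>c\,\Gamma_k\mid X^n)\longrightarrow\mathbf 1\{\Gamma_\infty>c\,\Gamma_k\}\qquad R\text{-a.s.}$$
Letting $k\to\infty$ shows that $u_n^c\to0$ $R$-a.s. on $\{\Gamma_\infty<\infty\}$.

Let $L_n=r(X^n)/p(X^n)$. By (3), $Z_n=\rho(\emptyset)\Gamma_nL_n$, so $L_\infty>0$ a.s. on $G$. In particular, $r(X^n)$ and $\rho(X^n)$ are positive there for all $n$. By (1), $u_n^c\to0$ also $P$-a.s. on $G$. By (2), $d(P,R\mid X^n)\to0$ a.s. on $G$.

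Lemma 8 and the triangle inequality give
$$d(P,Q\mid X^n)\le1-\frac{w_Qq(X^n)}{\rho(X^n)}+\big[(c-1)+u_n^c+d(P,R\mid X^n)\big].$$
This is trivially true also when $q(X^n)=0$. The bracket does not depend on $Q$. Take $\varepsilon_n$ to be its infimum over $c=1+1/j$, $j\ge1$. Then $\varepsilon_n\to0$ a.s. on $G$.

### Step 4: proof of (b)

Let $D=\{Z_n\to0\}$, and fix $x$ and $Q\in\mathcal M$ with $p(x)q(x)>0$. On $D$ we have
$$q(X^m)/p(X^m)\le Z_m/w_Q\to0.$$
By (1), applied to the conditional laws, the restriction of $P(\cdot\mid x)$ to $D$ is singular to $Q(\cdot\mid x)$. Thus $d(P,Q\mid x)\ge P(D\mid x)$. The same inequality holds by convention if $q(x)=0$. By Lévy's theorem, $P(D\mid X^n)\to1$ a.s. on $D$. ∎

## 4. Proof of Theorem 2

The idea is that divergence of $\Gamma$ leaves enough room below $\rho$ to insert a model with a very different future.

Write $[y]$ for the cylinder of a string $y$, and put $A=\{\Gamma_\infty=\infty\}$. With counting measure, $\rho(y)\le\rho(\emptyset)$, so (3) gives $r(y)\le1/\Gamma(y)$. Hence $R$ has no point masses in $A$. As $\mathcal X^\infty$ is a Polish space, $R|_A$ is nonatomic.

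Fix a string $x$. If $\rho(x)=0$, put $\tilde Q^x=\hat Q^x$. Otherwise let $k=|x|+2$. Let $T$ be the set of prefix-minimal extensions $z$ of $x$ with $\Gamma(z)\ge k\,\Gamma(x)$. The cylinders $[z]$, $z\in T$, are disjoint and cover $A\cap[x]$.

For each $z\in T$, partition $A\cap[z]$ into $k$ measurable sets of equal $R(\cdot\mid x)$-measure. Let $A_z$ be one of them with the least $P(\cdot\mid x)$-measure. On $[x]$ define
$$f=\begin{cases}k&\text{on }\bigcup_zA_z,\\ 0&\text{on }D_x:=(A\cap[x])\setminus\bigcup_zA_z,\\ 1&\text{on }[x]\setminus A,\end{cases}$$
and let $V=f\cdot R(\cdot\mid x)$. Then $V([z])=R([z]\mid x)$ for $z\in T$, and $f=1$ outside these cylinders. So $V$ is a probability measure on $[x]$.

We claim that
$$V([y])\le\frac{\Gamma(y)}{\Gamma(x)}\,R([y]\mid x)=\frac{\rho(y)}{\rho(x)}\qquad\text{for every extension }y\text{ of }x. \tag{5}$$
The equality is (3). If $y$ has a prefix in $T$, the inequality follows from $f\le k\le\Gamma(y)/\Gamma(x)$. Otherwise each $[z]$, $z\in T$, is contained in $[y]$ or disjoint from it. Then $V([y])=R([y]\mid x)$, and the inequality follows from $\Gamma(y)\ge\Gamma(x)$.

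Define
$$\tilde Q^x=\hat Q^x|_{[x]^c}+\hat q^x(x)\,V,$$
and give it the same weight $w$ as $\hat Q^x$. The two models assign the same probability to $x$ and to every string that does not extend $x$. For an extension $y$, (5) gives
$$w\,\tilde q^x(y)\le\rho(x)V([y])\le\rho(y).$$
So adding all the models $\tilde Q^x$ leaves $\rho$ unchanged, and $\tilde Q^x$ has the same code length on $x$ as $\hat Q^x$.

We have $V(D_x)=0$, while the choice of $A_z$ gives $P(D_x\mid x)\ge(1-1/k)P(A\mid x)$. Hence
$$d(P,\tilde Q^{X^n}\mid X^n)\ge\Big(1-\frac1{n+2}\Big)P(A\mid X^n).$$
This also holds when $\rho(X^n)=0$, since the left side is then $1$. The right side tends to $1$ a.s. on $A$.

On the rest of the complement of $G$ we have $Z_n\to0$, and Theorem 1(b) applies to the enlarged class. The final equivalence follows by combining this with Theorem 1(a). ∎

## 5. Consequences and examples

**Proof of Theorem 3.** By (3), $S_n=\rho(\emptyset)E_R\Gamma_n$. By monotone convergence,
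$$\nu=\rho(\emptyset)\,\Gamma_\infty\cdot R$$
has mass $S$. Thus $1\le\Gamma_\infty<\infty$ $R$-a.s., and $\nu$ is equivalent to $R$.

Define the increasing limit
$$v(x)=\lim_m\int\rho(xy)\,\mu^m(dy\mid x).$$
It satisfies
$$v\ge\rho,\qquad v(x)=\int v(xa)\,\mu(da\mid x),\qquad v(\emptyset)=S. \tag{6}$$
By (3), $v$ is a density of $\nu$ on each $\mathcal F_n$. Hence $\nu\ge w_QQ$ on every $\mathcal F_n$, and therefore on the product σ-field.

Let $L_n=r(X^n)/p(X^n)$. On $\{L_\infty>0\}$, (1) gives $\Gamma_\infty<\infty$ a.s., and $Z_n$ has a positive limit. By Theorem 1(a), the distance tends to $0$ there.

The ratio $v(X^n)/p(X^n)$ converges a.s. to the density of the $P$-absolutely continuous part of $\nu$. Since $\nu$ is equivalent to $R$, this density vanishes a.s. on $\{L_\infty=0\}$. By (6), $Z_n\to0$ there, and by Theorem 1(b) the distance tends to $1$.

Finally, (1) shows that $P|_{\{L_\infty>0\}}$ is the absolutely continuous part of $P$ with respect to $R$, and hence with respect to $\nu$. ∎

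**Proof of Corollary 4.** The hypothesis forces $C\ge1$ and gives $\rho(xa)\le C\rho(x)p(a\mid x)$. Therefore
$$Z_{n+1}\le CZ_n,\qquad E[Z_{n+1}\mid\mathcal F_n]=\gamma(X^n)Z_n.$$
For an integer $c\ge Z_0$, let $\tau=\inf\{n:Z_n>c\}$. Then $Z_{n\wedge\tau}\le Cc$, so
$$E\sum_{n<\tau}(\gamma(X^n)-1)Z_n\le Cc.$$
Letting $c$ vary, we find that $\sum_n(\gamma(X^n)-1)<\infty$ a.s. on $\{0<\inf Z_n\le\sup Z_n<\infty\}$. This event is therefore a.s. contained in $G$, and Theorem 1(a) applies. ∎

**Proof of Corollary 5.** Let $F^x$ be the probability measure forecast after $x$, and put $F=\sum_xc_xF^x$ with positive summable $c_x$. If $F(A)=0$, the distance between $P(\cdot\mid x)$ and $F^x$ is at least $P(A\mid x)$. Since $P(A\mid X^n)\to\mathbf 1_A$, merging forces $P(A)=0$. So $F$ dominates $\mathcal C$.

By the Halmos–Savage lemma [3], a dominated family has a countable subfamily $\mathcal M$ with the same common null sets. For this $\mathcal M$, every $P\in\mathcal C$ satisfies $P\ll\nu$. Apply Theorem 3. ∎

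**Example A: an uncountable class with no penalty.** Let $(P_\theta)$ be any measurable family of processes on a countable alphabet. Let $(\pi_\alpha)$ be any family of prior densities with an integrable envelope $\pi^*$, such as the $N(\alpha,1)$ densities with $|\alpha|\le b$. Put $Q_\alpha=\int P_\theta\,\pi_\alpha(\theta)\,d\theta$ and $K\equiv0$. MDL is then empirical Bayes by maximum marginal likelihood.

Since $\rho(x)\le\int p_\theta(x)\pi^*(\theta)\,d\theta$, we have $S\le\int\pi^*<\infty$. By Theorem 3, the empirical Bayes forecast merges with every $Q_\alpha$. No independence, smoothness or identifiability is needed.

**Example B: arbitrarily slow divergence can defeat every exact rule.** Take any $\eta_n\in(0,1)$ with $\sum\eta_n=\infty$. Let $P$ be the point mass at $0^\infty$, with weight $1$. For $k\ge0$, let $Q_k$ have weight $1+2^{-k}$. After the history $0^n$ with $n\ge k$, it emits $1$ with probability $\eta_n$. After every other history it emits $0$.

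Then $\gamma(x)\le1+\eta_{|x|}$, so $S_n\le2\prod_{t<n}(1+\eta_t)$. This bound can diverge as slowly as we wish. At $0^n$ the maximum defining $\rho$ is attained, and $Q_n$ strictly beats $P$. Every $Q_k$ gives $0^\infty$ probability zero. So every exact rule has distance $1$ from $P$ at all times.

**Example C: the slack term in Theorem 1(a) is sharp.** Let $P$ be the fair coin, $\mathcal M=\{Q:Q\le2P\}$ and $K\equiv0$. Then $\rho(x)=2p(x)$ for $|x|\ge1$, and $S=2$.

Given such an $x$ and $\beta\in(0,1]$, choose $A\subseteq[x]$ with $P(A\mid x)=\beta$. Let $dQ/dP$ equal $2$ on $A$, zero on $[x]\setminus A$, and the normalizing constant elsewhere. Then $Q\in\mathcal M$, $q(x)/\rho(x)=\beta$ and $d(P,Q\mid x)=1-\beta$.

## 6. Proof of Theorem 6 and Corollary 7

Comparing each model separately with $P$, as we do in (a), follows [6]. Telescoping the mass of $\rho$, which underlies (c), goes back to [7, 8]. The exact values come from the following inequality.

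**Lemma 9.** For $z\ge1$ and $\ell\ge0$,
$$\psi(z)-\psi(z\ell)\ge1-\sqrt\ell.$$

*Proof.* If $z\ell\ge1$, the left side is $-\ln\sqrt\ell\ge1-\sqrt\ell$. If $u=z\ell<1$, it is
$$(1-u)+\ln\sqrt z\ \ge\ (1-\sqrt u)+(1-z^{-1/2})\ \ge\ 1-\sqrt{u/z}.$$
The last step is the inequality $(1-\sqrt u)(1-z^{-1/2})\ge0$. ∎

Suppose $Q$ is selected at the finite time $n=\tau_k$. For $m\ge n$ put
$$\ell_m=\prod_{t=n+1}^m\frac{q(X_t\mid X^{t-1})}{p(X_t\mid X^{t-1})},\qquad \ell_\infty=\lim_m\ell_m.$$
The stopped ratio $\ell_{\tau_{k+1}}$ is the density of the $P'$-absolutely continuous part of $Q'$. Hence
$$H_k=1-E\big[\sqrt{\ell_{\tau_{k+1}}}\;\big|\;\mathcal F_{\tau_k}\big]. \tag{7}$$
We use optional sampling for nonnegative supermartingales, which is valid also at infinite stopping times.

### Proof of (a)

Put
$$Y_n^Q=2^s\,\frac{w_Qq(X^n)}{w_Pp(X^n)}.$$
Since $\psi$ is nonnegative, increasing and concave, $\psi(Y_n^Q)$ is a nonnegative supermartingale. Thus
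$$\Delta_k^Q:=\psi(Y^Q_{\tau_k})-E\big[\psi(Y^Q_{\tau_{k+1}})\mid\mathcal F_{\tau_k}\big]\ge0,\qquad \sum_kE\Delta_k^Q\le\psi(2^sw_Q/w_P).$$
If $Q$ is selected at $\tau_k$, then $Y^Q_{\tau_k}\ge1$, because the slack is $s$ and $\rho\ge w_Pp$. Lemma 9 and (7) then give $H_k\le\Delta_k^Q$. If $P$ is selected, $H_k=0$. So $H_k\le\sum_{Q\ne P}\Delta_k^Q$ in all cases. Take expectations and sum over $k$. ∎

### Proof of (b)

Normalize $w_P=1$, and call the other weights $w_1,w_2,\dots$. Put $\beta=2^{-s}$ and $z_i=w_i/\beta$. Fix $\delta>0$ and a finite $m$ not exceeding the number of these weights.

We construct models with independent bits. At the first step, the models $Q_i$ with $i>m$ emit $1$ and all others emit $0$. This eliminates the former.

Let $u_i=w_iq_i(x)/p(x)$ be the current score of $Q_i$. Selecting $Q_i$ is allowed exactly when
$$u_i\ge\beta\max(1,u_1,\dots,u_m).$$
In each step below, every model other than the one named uses the same law as $P$, so its score does not change. Wherever the selection is not specified, choose an exact minimizer. One exists because the weights are finite in number or tend to zero.

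*Phase 1.* While some $u_i$ exceeds $\beta$, select an index $i\le m$ with the largest score. This is allowed. Let $P$ emit $0$ surely, and let $Q_i$ emit $0$ with probability $\theta=\max(e^{-\delta},\beta/u_i)$. The score $u_i$ is multiplied by $\theta$, and the loss is
$$1-\sqrt\theta\ge e^{-\delta/2}\cdot\tfrac12\ln(1/\theta).$$
This phase is deterministic under $P$ and ends after finitely many steps, with $u_i=\beta\min(1,z_i)$. Its total loss is at least $e^{-\delta/2}\sum_{i\le m}\frac12\ln^+z_i$.

*Phase 2.* For $i=1,\dots,m$ in turn, use two steps.

1. $P$ emits $0$ with probability $\min(1,z_i)$, and $Q_i$ emits $0$ surely. With that probability $u_i$ becomes $\beta$, and otherwise it becomes $0$.
2. $P$ emits $0$ surely, and $Q_i$ emits $1$ surely. If $u_i=\beta$, select $Q_i$, incurring loss $1$. This is allowed because no score exceeds $1$.

Afterwards all models emit $0$. The total expected loss is at least
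$$e^{-\delta/2}\sum_{i\le m}\Big(\min(1,z_i)+\tfrac12\ln^+z_i\Big)=e^{-\delta/2}\sum_{i\le m}\psi(z_i).$$
Let $\delta\downarrow0$ and let $m$ exhaust the sequence. Together with (a), this proves (b). ∎

### Proof of (c)

Assume $S<\infty$, and let $v$ be as in (6). Put
$$W_n=\frac{\rho(X^n)}{w_Pp(X^n)},\qquad V_n=\frac{v(X^n)}{w_Pp(X^n)},$$
so that $1\le W_n\le V_n<\infty$ a.s. The function $g(z)=\psi(z)-z-1$ is nonincreasing on $[0,\infty)$ and at most $-1$. Define
$$\Phi_n=V_n+g(W_n)=V_n-W_n+\tfrac12\ln W_n\ge0,\qquad\Phi_\infty=0.$$
Then $\Phi_0\le S/w_P-1$.

Condition on the history at a finite time $n=\tau_k$. Let $Q$ be the selected model and put $z=W_n$. Since the rule is exact,
$$z\ell_m=\frac{w_Qq(X^m)}{w_Pp(X^m)}\le W_m\qquad(m\ge n).$$
By (6), the function $v-w_Qq$ is nonnegative and equals its own integral over the next symbol. So $U_m=V_m-z\ell_m$, $m\ge n$, is a nonnegative supermartingale. Monotonicity of $g$ and Lemma 9 give
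$$\Phi_m\le V_m+g(z\ell_m)=U_m+\psi(z\ell_m)-1\le U_m+\psi(z)-1-(1-\sqrt{\ell_m}).$$
The last expression is nonnegative and converges a.s., so it bounds $\Phi_m$ also at $m=\infty$. Moreover, $\Phi_n=U_n+\psi(z)-1$. Optional sampling and (7) now yield
$$E[\Phi_{\tau_{k+1}}\mid\mathcal F_{\tau_k}]\le\Phi_{\tau_k}-H_k.$$
This is trivial when $\tau_k=\infty$. Summing over $k$ proves the bound.

For equality, take $P=\delta_{0^\infty}$ and $Q_j=\delta_{0^j1^\infty}$ for $0\le j\le m-2$, all with weight $1$. Then $S=m$. The exact rule that selects $Q_j$ at time $j$ has total one-step loss $m-1$. ∎

### Proof of Corollary 7

The starting and ending times of the counted errors form a nondecreasing sequence of stopping times, and each ending time is known at the corresponding start. The squared total variation distance between two laws is at most $2(1-\int\sqrt{dP'\,dQ'})$. Each counted error therefore has $H_k>\varepsilon^2/2$. Apply Theorem 6. ∎

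## Appendix: Hutter's setting on a general alphabet

Let $Q_i$ be countably many measures with one-step conditional kernels, as in [4], and let $W=\sum_iw_i<\infty$. We choose versions of their densities that satisfy our standing assumption everywhere.

The mixture $\xi=W^{-1}\sum_iw_iQ_i$ has one-step kernels $\mu$, namely the posterior averages of those of the $Q_i$. Choose densities $f_i$ of $Q_i$ with respect to $\xi$ on each $\mathcal F_n$, with $f_i(\emptyset)=1$ and $\sum_iw_if_i=W$ everywhere. The identities
$$\int f_i(xa)\,\mu(da\mid x)=f_i(x)\qquad\text{for all }i$$
hold outside a $\xi$-null set of exceptional histories.

Put $q_i(a\mid x)=1$ if some prefix $x'$ of $x$, including $x$ itself, is exceptional or has $f_i(x')=0$. Otherwise put $q_i(a\mid x)=f_i(xa)/f_i(x)$. These are models in our sense, $q_i=f_i$ holds $\xi$-a.e., and $\sum_iw_iq_i\le W$ everywhere. So $\rho$ is measurable, $\bar\rho\le W$ and $S\le W$. Theorem 3 therefore contains [4, Theorem 1].
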